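\documentclass[11pt,a4paper,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
 \newtheorem*{LEP}{Local Extension Problem}
\theoremstyle{remark}
 \newtheorem*{rmks*}{Remarks}
 \newtheorem*{cmt*}{Comment}

\newcommand{\Ban}{\boldsymbol}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Local Extension of Groupoid Representations\\ by Convolution Idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}
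\maketitle

\begin{abstract}
We give a short proof of Trentinaglia's local extension theorem: a norm-continuous projective representation of an isotropy group of a proper groupoid extends over a neighborhood of the base point. Any continuous extension is locally close to a convolution idempotent $p$, and $g \mapsto p(g)p(1_{sg})^{-1}$ turns out to be a representation. The proof uses neither recursive averaging nor Morita theory, and needs no norm condition on the multiplier. A variant of it gives the almost representation theorem for Banach bundles, with a smaller constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

A compact group has enough finite-dimensional representations to separate its points, and it can be recovered from them. The isotropy groups of a proper groupoid are compact, so such representations are available at each single base point. To obtain a Peter--Weyl theorem or a Tannaka duality for the groupoid itself, one has to spread them to nearby points.

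\begin{LEP} Given a representation of the isotropy group of a groupoid $G$ at $x$, find an open neighborhood $V$ of $x$ and a continuous representation of the restricted groupoid $G|V$ that agrees with it at $x$. \end{LEP}

The main result of Trentinaglia's paper \cite[Thm.~9]{Tre24} solves this problem for norm-continuous projective representations of proper groupoids. Its proof has three stages. First, the multiplier and the representation are made isometric. Second, the representation is extended along the orbit of $x$, which requires a theory of direct images of projective representations on Banach bundles \cite[\S4]{Tre24} and a proof that the direct image is locally trivial \cite[Lem.~11]{Tre24}. Third, it is extended continuously off the orbit and corrected by an \emph{almost representation theorem} \cite[Thm.~4]{Tre24}, itself proved by recursive averaging.

The proof given here uses none of this machinery. We extend the representation from the isotropy group to an arbitrary continuous function $T$. Near $x$, this function is almost idempotent for convolution, and a binomial series turns it into an idempotent $p$. The point of the paper is Lemma~\ref{lem:key}, which shows in a few lines that
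\[
	R(g) = p(g)\,p(1_{sg})^{-1}
\]
is then exactly multiplicative. Conjugating $R$ by one constant makes it agree with the given representation at $x$. The result, Theorem~\ref{thm:local}, is slightly stronger than the original, since it does not assume that the multiplier satisfies $\abs{\sigma^{-1}} = 1/\abs{\sigma}$. Section~\ref{sec:convolution} reviews Haar integrals and convolution, and section~\ref{sec:local} contains the proof. Beyond textbook analysis, the only result it quotes is Tietze's theorem for functions with values in a Banach space.

The almost representation theorem is thus no longer needed for local extension, but it has an interest of its own. In section~\ref{sec:almost} we adapt the idea of Lemma~\ref{lem:key} to prove it in the full generality of \cite{Tre24}, with the constant $3$ in place of $4$, by one application of the contraction principle. Nothing before that section depends on it.

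Let us place these arguments among earlier ones. Successive correction of an almost homomorphism is the method of Grove, Karcher, and Ruh \cite{GKR74}, Kazhdan \cite{Kaz82}, and Johnson \cite{Joh88}, and for groupoids of Zung \cite{Zun06} and Trentinaglia \cite{Tre14,Tre24}; see \cite{Chi25a,Chi25b} for recent stability and extension results for compact groups. Our closest precedent is instead the work of de~la~Harpe and Karoubi \cite{dlHK77} on compact groups, which combines functional calculus with the regular representation. The strategy of making the correction by functional calculus is theirs. What Lemma~\ref{lem:key} adds is that the representation can be read off pointwise from a convolution idempotent, so that no auxiliary module has to be built or, in the case of a groupoid, trivialized. We have not found this lemma in the literature. A relative of it is the theorem of Kalton and Wood \cite{KW76}, answering a question of Rudin and Schneider \cite{RS64}, that a convolution idempotent on a compact group whose values have norm one is a homomorphism. The use of Tietze's theorem followed by a shrinking of the neighborhood is taken from \cite{Tre24}. The correction of almost idempotents and the conjugacy of nearby representations of a compact group are classical. Finally, the equation solved in section~\ref{sec:almost} is a Riccati equation of the kind used to perturb invariant subspaces \cite{Ste71}, and the last step there resembles Kuranishi's device \cite{Kur65} of solving a weakened equation and showing that the remaining error is at most a fraction of itself.

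\section{Convolution on proper groupoids}\label{sec:convolution}

The material of this section is standard; compare \cite[Ch.~II, \S1]{Ren80}. We include the verifications for completeness.

\paragraph*{Proper groupoids.} Let $G \tto X$ be a locally compact Hausdorff groupoid with source $s$, target $t$, and units $1_y$. The product $gh$ is defined when $sg = th$. We write $G^y = t^{-1}(y)$, $G|C = s^{-1}(C) \cap t^{-1}(C)$, and $G(x) = G|\{x\}$. We fix a \emph{Haar system}, that is, a family of Radon measures $\mu^y$ with support $G^y$ such that, for every $\varphi \in C_c(G)$, the function $y \mapsto \int \varphi\,d\mu^y$ is continuous and $\int \varphi(gh)\,d\mu^{sg}(h) = \int \varphi\,d\mu^{tg}$.

As in \cite{Tre24}, we call $G$ \emph{proper} if it has a \emph{cutoff function}. This is a continuous function $c \geq 0$ on $X$, not identically zero on any orbit, such that $K = \supp(c \circ s) \cap t^{-1}(C)$ is compact whenever $C \subset X$ is. In that case $G|C$ is compact too, being closed in $KK^{-1}$: given $g \in G|C$, any $h \in G^{sg}$ with $c(sh) > 0$ has $h, gh \in K$. We assume throughout that $G$ is proper.

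\begin{lem}\label{lem:Haar} Let $q: Y \to X$ be a continuous map of topological spaces. Let $\vartheta(y,h)$, defined for $q(y) = th$, be a continuous function with values in a Banach space which vanishes for $h$ outside a compact set $K \subset G$. Then $\int \vartheta(y,h)\,d\mu^{q(y)}(h)$ is continuous in $y$. \end{lem}

\begin{proof} Fix $y_0 \in Y$, $\varepsilon > 0$, and a function $\psi \geq 0$ in $C_c(G)$ equal to $1$ on $K$. A partition of unity gives finitely many $\varphi_i \in C_c(G)$ and vectors $v_i$ such that, for $y = y_0$,
\[
	\abs{\vartheta(y,h) - {\textstyle\sum_i} \varphi_i(h)v_i} < \varepsilon \quad\text{for all } h \in G^{q(y)} \cap \supp\psi.
\]
Since $\supp\psi$ is compact, this persists for $y$ near $y_0$. As $\vartheta = \psi\vartheta$, our integral then differs from the continuous function $\sum_i (\int \psi\varphi_i\,d\mu^{q(y)})v_i$ by at most $\varepsilon \int \psi\,d\mu^{q(y)}$, and $\varepsilon$ is arbitrary. \end{proof}

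\paragraph*{Local averages.} Take any $c \geq 0$ in $C_c(X)$, and put $V = \{c > 0\}$ and $H = G|V$. The function $m(y) = \int c(sh)\,d\mu^y(h)$ is continuous and positive on $V$, and constant on orbits. Hence
\begin{equation}
	d\nu^y(h) = m(y)^{-1}c(sh)\,d\mu^y(h)
\label{eqn:nu}
\end{equation}
is a left-invariant family of \emph{probability} measures on the fibers $H^y$. If $\vartheta(k,h)$ is bounded and continuous for $k,h \in H$ with $tk = th$, then $\int \vartheta(k,h)\,d\nu^{tk}(h)$ is continuous in $k$. Indeed, $c(sh)\vartheta(k,h)$ stays continuous when extended by zero to all $h \in G^{tk}$, so Lemma~\ref{lem:Haar} applies with $K = G|\supp c$.

\paragraph*{Multipliers and representations.} Let $\Ban{B}$ be a unital Banach algebra, real or complex. We write $\abs{\cdot}$ for its norm and $\norm{\cdot}$ for the supremum norm of a function. A \emph{$\Ban{B}$-valued multiplier} for $G$ is a continuous function $\sigma$ on composable pairs, with central invertible values in $\Ban{B}$, which equals $1$ when either argument is a unit and satisfies
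\begin{equation}
	\sigma(g,h)\sigma(gh,k) = \sigma(h,k)\sigma(g,hk).
\label{eqn:cocycle}
\end{equation}
The \emph{defect} of a function $T$ from a subgroupoid of $G$ to $\Ban{B}$ is
\[
	D_T(g,h) = \sigma(g,h)T(gh) - T(g)T(h).
\]
A \emph{$\sigma$-representation in $\Ban{B}$} is a norm-continuous such function $R$ with $D_R = 0$ and $R(1_y) = 1$ for all $y$. Its values are invertible, with $R(g)^{-1} = \sigma(g^{-1},g)^{-1}R(g^{-1})$.

\paragraph*{Twisted convolution.} Let $H$ be as above, and let $M \geq 1$ bound $\abs{\sigma}$ and $\abs{\sigma^{-1}}$ on the composable pairs of $H$. On the Banach space $C_b(H,\Ban{B})$ of bounded continuous functions, put
\begin{equation}
	(f * p)(k) = \int \sigma(h,h^{-1}k)^{-1}f(h)\,p(h^{-1}k)\,d\nu^{tk}(h).
\label{eqn:convolution}
\end{equation}
Then $\norm{f * p} \leq M\norm{f}\,\norm{p}$. The formula also makes sense when $f$ is given on a single fiber $H^y$, and it then defines $f * p$ on that fiber. For $g \in H$, let $\lambda_g f$ be the function $h \mapsto \sigma(g,h)f(gh)$ on $H^{sg}$. We have
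\begin{gather}
	\lambda_g(f * p) = (\lambda_g f) * p,
\label{eqn:translation}\\
	(f * p)(k) = \int \sigma(h^{-1},h)^{-1}f(h)\,(\lambda_{h^{-1}}p)(k)\,d\nu^{tk}(h).
\label{eqn:superposition}
\end{gather}
For \eqref{eqn:translation}, substitute $gh$ for $h$ in the integral defining $(f * p)(gk)$, and apply \eqref{eqn:cocycle} to the triple $(g,h,h^{-1}k)$. For \eqref{eqn:superposition}, apply \eqref{eqn:cocycle} to $(h^{-1},h,h^{-1}k)$. Convolving \eqref{eqn:superposition} on the right with $p'$, and using Fubini's theorem and \eqref{eqn:translation}, we get $(f * p) * p' = f * (p * p')$. So $C_b(H,\Ban{B})$ is a Banach algebra, possibly without unit, under the norm $M\norm{\cdot}$.

\section{The local extension theorem}\label{sec:local}

\begin{thm}\label{thm:local} Let $G \tto X$ be a proper groupoid, $\Ban{B}$ a unital Banach algebra, and $\sigma$ a $\Ban{B}$-valued multiplier for $G$. Every $\sigma$-representation $S$ of an isotropy group $G(x)$ in $\Ban{B}$ extends to a $\sigma$-representation of $G|V$ in $\Ban{B}$, for some open neighborhood $V$ of $x$. \end{thm}

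This contains \cite[Thm.~9]{Tre24}, which is the following statement under the extra hypothesis $\abs{\sigma^{-1}} = 1/\abs{\sigma}$. As there, ``uniformly continuous'' means continuous for the operator norm.

\begin{cor}\label{cor:local} Let $\sigma$ be a multiplier for the proper groupoid $G \tto X$ with values in a unital Banach algebra $\Ban{A}$, and let $\Ban{E}$ be a Banach $\Ban{A}$-module. Every uniformly continuous $\sigma$-representation $G(x) \to \GL_{\Ban{A}}(\Ban{E})$ extends, for some open $V \ni x$, to a uniformly continuous $\sigma$-representation $G|V \to \GL_{\Ban{A}}(\Ban{E})$. \end{cor}

\begin{proof}[Proof of the corollary] Take for $\Ban{B}$ the algebra $\End_{\Ban{A}}(\Ban{E})$ of bounded $\Ban{A}$-linear operators, whose group of units is $\GL_{\Ban{A}}(\Ban{E})$. The module structure maps the center of $\Ban{A}$ continuously into the center of $\Ban{B}$, so $\sigma$ induces a $\Ban{B}$-valued multiplier. \end{proof}

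\begin{rmks*} The proof uses properness only through the compactness of $G|C$ for one compact neighborhood $C$ of $x$. Its main analytic step is the extraction of a square root, and some such step is to be expected: for the constant group bundle $X \times \{\pm 1\}$, the problem amounts to continuing a square root of $\sigma(-1,-1)$ from $x$ to nearby points. \end{rmks*}

\subsection*{Proof of the local extension theorem}

In the following lemma, $H$ and $M$ are as in section~\ref{sec:convolution}.

\begin{lem}\label{lem:key} Suppose that $p \in C_b(H,\Ban{B})$ satisfies $p * p = p$ and $M\norm{D_p} < 1$, and that every $p(1_y)$ is invertible. Then $R(g) = p(g)p(1_{sg})^{-1}$ is a $\sigma$-representation of $H$. \end{lem}

\begin{proof} Fix $g \in H$, put $y = sg$, and consider the bounded function $f = \lambda_g p - R(g)p$ on $H^y$. We have $f(1_y) = 0$ by the definition of $R$, and $f * p = f$ by \eqref{eqn:translation}. Hence, by \eqref{eqn:superposition},
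\[
	f(k) = (f * p)(k) - (f * p)(1_y)\,p(k) = \int \sigma(h^{-1},h)^{-1}f(h)\,D_p(h^{-1},k)\,d\nu^y(h).
\]
Thus $\norm{f} \leq M\norm{D_p}\,\norm{f}$, which forces $f = 0$. In other words, $\sigma(g,h)p(gh) = R(g)p(h)$ for all $h \in H^y$. Multiplying on the right by $p(1_{sh})^{-1}$ gives $\sigma(g,h)R(gh) = R(g)R(h)$. Clearly $R$ is continuous and sends units to $1$. \end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}] \emph{Extension as a function.} Fix a compact neighborhood $C_0$ of $x$. By Tietze's theorem, a continuous map from a closed subset of a compact Hausdorff space into a Banach space extends continuously to the whole space \cite[Thm.~10.7]{Fel77}. So $S$ extends to a continuous $T: G|C_0 \to \Ban{B}$. Let $M \geq 1$ bound $\abs{T}$, $\abs{\sigma}$, and $\abs{\sigma^{-1}}$ over the compact groupoid $G|C_0$. Below, $\varepsilon > 0$ is sufficiently small in terms of $M$, and the constants implicit in $O(\varepsilon)$ depend on $M$ alone.

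As $C \subset C_0$ runs through the compact neighborhoods of $x$, the sets of composable pairs of $G|C$ form a directed family of compact sets. Their intersection is $G(x) \times G(x)$, where $D_T$ vanishes. We may therefore choose $C$ so that
\[
	\abs{D_T} < \varepsilon \ \text{ over } G|C, \qquad \abs{T(1_y) - 1} < \varepsilon \ \text{ for } y \in C.
\]
Choose a continuous $c \geq 0$ supported in $C$ with $c(x) > 0$. Put $V = \{c > 0\}$ and $H = G|V$, and regard $T$ as an element of the convolution algebra $C_b(H,\Ban{B})$.

\emph{Correction to an idempotent.} The element $e = T - T * T$ is given by
\[
	e(k) = \int \sigma(h,h^{-1}k)^{-1}D_T(h,h^{-1}k)\,d\nu^{tk}(h),
\]
so $\norm{e} \leq M\varepsilon$, and its convolution powers satisfy $\norm{e^n} \leq (M^2\varepsilon)^n$. Adjoin a unit $I$ to the convolution algebra, and use the binomial series to define
\[
	p = \tfrac12 I + (T - \tfrac12 I) * (I - 4e)^{-1/2} = T + (T - \tfrac12 I) * \sum_{n \geq 1} \binom{2n}{n} e^n.
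\]
Since $T$ commutes with $e$ and $(2T - I)^2 = I - 4e$, the first expression gives $(2p - I)^2 = I$, that is, $p * p = p$. The second shows that $p \in C_b(H,\Ban{B})$ and $\norm{p - T} = O(\varepsilon)$. It follows that $\norm{D_p} = O(\varepsilon)$ and $\abs{p(1_y) - 1} = O(\varepsilon)$. By Lemma~\ref{lem:key}, $R(g) = p(g)p(1_{sg})^{-1}$ is a $\sigma$-representation of $G|V$, and $\norm{R - T} = O(\varepsilon)$.

\emph{Adjustment at $x$.} Let $dk$ be the Haar probability measure of the compact group $G(x)$, and put
\[
	u = \int_{G(x)} R(k)S(k)^{-1}\,dk \in \Ban{B}.
\]
On $G(x)$ we have $T = S$ and $\abs{S(k)^{-1}} \leq M^2$. Hence $\abs{u - 1} = O(\varepsilon)$, and $u$ is invertible. For $g \in G(x)$, the central factors $\sigma(g,k)$ in $R(g)R(k)$ and in $S(g)S(k)$ cancel, so that
\[
	R(g)\,u\,S(g)^{-1} = \int_{G(x)} R(gk)S(gk)^{-1}\,dk = u.
\]
Therefore $g \mapsto u^{-1}R(g)u$ is a $\sigma$-representation of $G|V$ that extends $S$. \end{proof}

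\section{The almost representation theorem}\label{sec:almost}

We now pass to the setting of \cite[\S\S2--3]{Tre24}. Let $A \to X$ be a Banach bundle \cite[\S10]{Fel77} of unital Banach algebras, on which $G$ acts continuously by isometric algebra isomorphisms. Let $E \to X$ be a Banach bundle of $A$-modules, with $\abs{av} \leq \abs{a}\,\abs{v}$. A multiplier now has central invertible values $\sigma(g,h) \in A_{tg}$, and in \eqref{eqn:cocycle} the factor $\sigma(h,k)$ is replaced by $g\sigma(h,k)$.

By a \emph{pseudorepresentation} we mean a family of linear maps $T(g): E_{sg} \to E_{tg}$ such that $T(g)v$ is continuous in $(g,v)$ and $T(g)(av) = (ga)T(g)v$. It is a \emph{$\sigma$-representation} if $D_T = 0$ and $T(1_y) = \id$ for all $y$. We write $\abs{\cdot}$ for operator norms as well. Suppose that $E$ is given an atlas of isometric local trivializations in which the transition functions and the action of $A$ are continuous for the operator norm. Then $T$ is called \emph{uniformly continuous} if its expressions in these charts are also continuous for that norm.

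\begin{defn}[{\cite[Def.~3]{Tre24}}] Put $\ell(g) = \max\{1,\abs{\sigma(g,g^{-1})^{-1}}\}$. For a pseudorepresentation $T$ and a point $x \in X$, let
\[
	b(T,x) = \sup_g \ell(g)\abs{T(g)}, \qquad
	r(T,x) = \sup_y \abs{\id - T(1_y)} + \sup_{g,h} \ell(g)\abs{D_T(g,h)},
\]
where the suprema run over the points, arrows, and composable pairs along the orbit of $x$. One calls $T$ an \emph{almost $\sigma$-representation} if $r(T,x) \leq \min\{1/4,b(T,x)^{-2}/9\}$ for all $x$. \end{defn}

\begin{thm}\label{thm:almost} For every almost $\sigma$-representation $T$ of a proper groupoid $G \tto X$ on $E \to X$, there is a $\sigma$-representation $R$ on $E \to X$ such that
\begin{equation}
	\abs{R(g) - T(g)} \leq 3\,b(T,tg)\,r(T,tg) \quad\text{for all } g \in G,
\label{eqn:ball}
\end{equation}
where $\infty \cdot 0 = 0$. If $T$ is uniformly continuous, $R$ can be chosen uniformly continuous. \end{thm}

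\begin{cmt*} The idempotent $p$ of section~\ref{sec:local} commutes with $T$, so its translates span a subspace that is invariant under $f \mapsto f * T$. To get good constants we look for a generator of this subspace directly, as a solution of the eigenvalue equation $(R * T)(k) = (R * T)(1_{tk})R(k)$. \end{cmt*}

\subsection*{Proof of the almost representation theorem}

We use two facts about Banach bundles over a locally compact Hausdorff base. A continuous cross-section passes through each point \cite[Thm.~10.5]{Fel77}, and the tubes around such a cross-section form a neighborhood basis of that point \cite[p.~102]{Fel77}. By the second fact, a map $Y \to E$ covering a continuous $q: Y \to X$ is continuous at $y_0$ if, for each $\varepsilon > 0$, it lies near $y_0$ within $\varepsilon$ of some continuous map covering $q$. Consequently Lemma~\ref{lem:Haar} holds for continuous $\vartheta(y,h) \in E_{q(y)}$: in its proof, replace $v_i$ by $\eta_i(q(y))$, where $\eta_i$ is a continuous cross-section through $v_i$.

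Take for $c$ in \eqref{eqn:nu} a cutoff function. This gives a left-invariant family of compactly supported probability measures $\nu^y$ on all the fibers $G^y$. For $h,k \in G^y$, and for a continuous family of linear maps $f(h): E_{sh} \to E_z$ ($h \in G^y$) into a fixed fiber, put
\begin{gather*}
	K(h,k) = \sigma(h^{-1},h)^{-1}\sigma(h^{-1},k)T(h^{-1}k): E_{sk} \to E_{sh}, \\
	(f * T)(k) = \int f(h)K(h,k)\,d\nu^y(h), \qquad \Lambda_y f = (f * T)(1_y).
\end{gather*}
The integral is taken vector by vector. From now on $\norm{f}$ denotes the supremum of $\abs{f}$ over $\supp\nu^y$.

By the cocycle identity, the coefficient of $T(h^{-1}k)$ in $K(h,k)$ equals $h^{-1}\sigma(h,h^{-1}k)^{-1}$. So if $R$ is a pseudorepresentation, then $R * T$ is again given by \eqref{eqn:convolution}, and $\lambda_g(R * T) = (\lambda_g R) * T$ by the same substitution as before. Moreover $R * T$ is a pseudorepresentation, by Lemma~\ref{lem:Haar} applied locally on the space $Y$ of pairs $(k,v)$ with $v \in E_{sk}$. If $R$ and $T$ are uniformly continuous, the integrand of \eqref{eqn:convolution} is norm-continuous in $(k,h)$ when read in charts around $sk$ and $tk$. In that case $R * T$ is uniformly continuous, by the same lemma.

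Let $\mathcal{R}$ be the set of pseudorepresentations that satisfy \eqref{eqn:ball}. Along a given orbit we abbreviate $b(T,x)$ and $r(T,x)$ to $b$ and $r$. Since $br \leq 1/6$, the formula $\sup_g \abs{R(g) - R'(g)}$ defines a metric on $\mathcal{R}$. It is complete, by the continuity criterion above.

\begin{lem}\label{lem:estimates} Put $\theta = 37/75 < 1/2$. Along an orbit where $r > 0$ we have $r < 4/25$, and for all $R \in \mathcal{R}$, all $f$ as above, and all $k \in G^y$,
\begin{gather}
	\abs{(f * T)(k) - (\Lambda_y f)T(k)} \leq r\norm{f},
\label{eqn:est1}\\
	\abs{(f * T)(k) - (\Lambda_y f)R(k)} \leq \theta\norm{f}, \qquad \abs{\id - \Lambda_y R} \leq \theta.
\label{eqn:est2}
\end{gather} \end{lem}

\begin{proof} As $r > 0$, the bound $b$ is finite and some fiber $E_z$ along the orbit is nonzero. Hence $b \geq \abs{T(1_z)} \geq 1 - r$ and $r(1 - r)^2 \leq 1/9$. The function $r(1 - r)^2$ increases on $[0,1/4]$ and exceeds $1/9$ at $4/25$. So $r < 4/25$, and $r + 3b^2r \leq 4/25 + 1/3 = \theta$.

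We have $\abs{K(h,1_y)} \leq b$, whence $\abs{\Lambda_y f} \leq b\norm{f}$. Also, each of the operators
\begin{gather*}
	K(h,k) - K(h,1_y)T(k) = \sigma(h^{-1},h)^{-1}D_T(h^{-1},k), \\
	\id - T(h)K(h,1_y) = \id - T(1_y) + \sigma(h,h^{-1})^{-1}D_T(h,h^{-1})
\end{gather*}
has norm at most $r$. Integration gives \eqref{eqn:est1} and $\abs{\id - \Lambda_y T} \leq r$. Since $\abs{R - T} \leq 3br$, passing from $T(k)$ to $R(k)$, or from $\Lambda_y T$ to $\Lambda_y R$, adds at most $3b^2r$ to the constant. This is \eqref{eqn:est2}. \end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almost}] For $R \in \mathcal{R}$, define a pseudorepresentation $\Phi(R)$ by
\[
	\Phi(R) = R * T + (\id - \Lambda_y R)R \quad\text{on } G^y.
\]
Along an orbit where $r = 0$, $T$ is already a $\sigma$-representation and $\Phi(R) = R = T$. So only the orbits where $r > 0$ need attention. There, for $R,R' \in \mathcal{R}$ and $f = R - R'$, we have on $G^y$
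\begin{align*}
	\Phi(R) - T &= [R * T - (\Lambda_y R)T] + (\id - \Lambda_y R)(R - T), \\
	\Phi(R) - \Phi(R') &= [f * T - (\Lambda_y f)R] + (\id - \Lambda_y R')f.
\end{align*}
By Lemma~\ref{lem:estimates}, the first difference is bounded by $r(b + 3br) + 3\theta br \leq 3br$, and the second by $2\theta\sup\abs{f}$. Thus $\Phi$ is a contraction of $\mathcal{R}$. Let $R$ be its fixed point. If $T$ is uniformly continuous, so is $R$, because the uniformly continuous members of $\mathcal{R}$ then form a nonempty closed $\Phi$-invariant subset.

The fixed point satisfies $R * T = L_yR$ on $G^y$, where $L_y = \Lambda_y R$ is $A_y$-linear and, by \eqref{eqn:est2}, invertible. Evaluating at $1_y$ gives $R(1_y) = \id$.

For multiplicativity we argue as in Lemma~\ref{lem:key}. Fix an arrow $g$ from $y$ to $z$, and let $f = \lambda_g R - R(g)R = D_R(g,\cdot)$ on $G^y$. Since translation commutes with convolution,
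\[
	f * T = L_z\,\lambda_g R - R(g)L_yR = L_zf + [L_zR(g) - R(g)L_y]R.
\]
Evaluating at $1_y$, where $f$ vanishes, shows that the bracket equals $\Lambda_y f$. Therefore
\[
	f = [f * T - (\Lambda_y f)R] + (\id - L_z)f,
\]
and \eqref{eqn:est2} gives $\abs{f(k)} \leq \theta\norm{f} + \theta\abs{f(k)}$ for all $k \in G^y$. Here $\norm{f}$ is finite, because $R$ is bounded along the orbit and $\sigma(g,\cdot)$ is bounded on the compact set $\supp\nu^y$. As $2\theta < 1$, we get first $\norm{f} = 0$, and then $f(k) = 0$ for every $k$. So $D_R = 0$. \end{proof}

\begin{thebibliography}{99}

\bibitem{Chi25a} A.~Chirvasitu, Straightening Banach-Lie-group-valued almost-cocycles, \emph{J. Lie Theory} \textbf{35} (2025), 447--453.

\bibitem{Chi25b} A.~Chirvasitu, Equivariant Banach-bundle germs, arXiv:2511.13511 (2025).

\bibitem{Fel77} J.~M.~G. Fell, \emph{Induced Representations and Banach $*$-Algebraic Bundles}, with an appendix by A.~Douady and L.~dal Soglio-H\'erault, Lecture Notes in Math. 582, Springer, 1977.

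\bibitem{GKR74} K.~Grove, H.~Karcher, and E.~A. Ruh, Jacobi fields and Finsler metrics on compact Lie groups with an application to differentiable pinching problems, \emph{Math. Ann.} \textbf{211} (1974), 7--21.

\bibitem{dlHK77} P.~de~la~Harpe and M.~Karoubi, Repr\'esentations approch\'ees d'un groupe dans une alg\`ebre de Banach, \emph{Manuscripta Math.} \textbf{22} (1977), 293--310.

\bibitem{Joh88} B.~E. Johnson, Approximately multiplicative maps between Banach algebras, \emph{J. London Math. Soc.} (2) \textbf{37} (1988), 294--316.

\bibitem{KW76} N.~J. Kalton and G.~V. Wood, Idempotents of norm one and Banach algebra representations of compact groups, \emph{Proc. Amer. Math. Soc.} \textbf{55} (1976), 361--366.

\bibitem{Kaz82} D.~Kazhdan, On $\varepsilon$-representations, \emph{Israel J. Math.} \textbf{43} (1982), 315--323.

\bibitem{Kur65} M.~Kuranishi, New proof for the existence of locally complete families of complex structures, in \emph{Proc. Conf. Complex Analysis (Minneapolis, 1964)}, Springer, 1965, 142--154.

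\bibitem{Ren80} J.~Renault, \emph{A Groupoid Approach to $C^*$-Algebras}, Lecture Notes in Math. 793, Springer, 1980.

\bibitem{RS64} W.~Rudin and H.~Schneider, Idempotents in group rings, \emph{Duke Math. J.} \textbf{31} (1964), 585--602.

\bibitem{Ste71} G.~W. Stewart, Error bounds for approximate invariant subspaces of closed linear operators, \emph{SIAM J. Numer. Anal.} \textbf{8} (1971), 796--808.

\bibitem{Tre14} G.~Trentinaglia, A fast convergence theorem for nearly multiplicative connections on proper Lie groupoids, arXiv:1403.2071 (2014).

\bibitem{Tre24} G.~Trentinaglia, Almost representations of groupoids on Banach bundles, arXiv:2406.00728 (2024).

\bibitem{Zun06} N.~T. Zung, Proper groupoids and momentum maps: linearization, affinity, and convexity, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{39} (2006), 841--869.

\end{thebibliography}

\end{document}
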